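\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{The phase diagram of the $O(n)$ loop model on random quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loop models on planar maps lead to discrete differential equations of infinite order. On quadrangulations these have been solved when the loops never turn and when they always turn. We treat the general model as a singular perturbation of the first case and determine its phase diagram for all $0<n<2$. Below a threshold $n_*$ there are a dense phase, exactly one dilute point and a generic phase, with the predicted exponents. The threshold equals $2$ unless turns are strongly favoured, but it tends to $1$ as straight steps disappear. Above it neither the dense nor the dilute phase exists. As an application we identify the scaling limit of the gasket.
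\end{abstract}

\maketitle

\section{Introduction}

A \emph{quadrangulation of perimeter $2\ell$} is a rooted planar map whose root face has degree $2\ell$ and whose other faces have degree $4$. A \emph{loop configuration} on it is a set of disjoint cycles of the dual map that avoid the root face. In the $O(n)$ model of Borot, Bouttier and Guitter \cite{BBG1}, each loop has weight $n$ and each vertex weight $u$. An inner face has weight $g$ if it is empty, $h_1$ if a loop goes straight through it, and $h_2$ if a loop turns in it. Let $W_\ell(u)$ be the total weight for perimeter $2\ell$, with $W_0=u$. Then $W(x)=\sum_\ell W_\ell x^\ell$ satisfies the discrete differential equation
\[
W(x)=u+xW(x)^2+x\sum_{k\ge1}g_k\Delta^kW(x),\qquad \Delta^kW(x)=\sum_{\ell\ge k}W_\ell x^{\ell-k},
\]
where the $g_k$ are themselves affine functions of the $W_\ell$.

Loop models on maps were first studied by matrix integrals \cite{Kostov,EZJ,EK}, and they are a main source of maps with large faces \cite{LGM,CMR}. Write $n=2\cos\pi b$ with $0<b<1/2$. One expects
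\begin{equation}\label{eq:ansatz}
W_\ell\sim C\,S^\ell\ell^{-a},
\end{equation}
with $a=3/2$ below criticality. At criticality one expects $a=2-b$ for small $g$ (the \emph{dense} phase), $a=2+b$ at a single value of $g$ (the \emph{dilute} point), and $a=5/2$ for larger $g$ (the \emph{generic} phase).

In \cite{BBG1} it was shown, assuming \eqref{eq:ansatz}, that only these four exponents are possible. The model was also reduced there to a linear integral equation, and the \emph{rigid} case $h_2=0$ was solved exactly. See \cite{Budd} for the identification of that solution with the partition function. The case $h_1=0$ and a model on triangles were solved in \cite{BBG2}. These solutions require the generating function of the faces along a loop to have a single pole, which fails when $h_1,h_2>0$. To our knowledge, both \eqref{eq:ansatz} and the existence of the dense and dilute phases have remained open in that case, even for $h_1=h_2$.

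Drmota and Hainzl \cite{DH} recently studied discrete differential equations whose order jumps when a parameter is switched on. They freeze the unknown of the unperturbed problem, solve for the additional unknowns, and find that the new branches contribute only analytic terms. We apply this idea to the loop model, where switching on $h_2$ creates a second branch. We combine it with a new identity that detects criticality without solving the model, so that $h_2$ need not be small.

The result is the phase diagram for all $0<n<2$ and $h_1,h_2>0$ (Theorem~\ref{thm:main}). There is a threshold $n_*=n_*(h_1/h_2)\in(1,2]$ such that the expected picture holds for $n<n_*$, while every critical point is generic for $n>n_*$. We have $n_*=2$ whenever $h_1\ge h_2/2$. However, $n_*\to1$ as $h_1/h_2\to0$, so the expected picture is false on an open set of parameters.

Section~\ref{sec:pert} determines the possible singularities, first for rigid loops and then in general. Section~\ref{sec:phase} derives the phase diagram. We close with some remaining questions.

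\section{Singularly perturbed loop equations}\label{sec:pert}

The letter $C$ denotes positive constants, and $\asymp$ means equality up to bounded factors. Put $c_k=4^{-k}\binom{2k}{k}$, so that $c_k\sim(\pi k)^{-1/2}$ and
\begin{equation}\label{eq:beta}
\sum_{k\ge0}c_kt^k=\frac1{\sqrt{1-t}},\qquad kc_k\int_0^1\frac{t^{k-1}\,dt}{\sqrt{1-t}}=1\quad(k\ge1).
\end{equation}
Let $P(s,t)$ be a real symmetric polynomial with no zero in $\{|s|<1,\ |t|\le1\}$. Define a matrix $A$ by
\begin{equation}\label{eq:A}
\sum_{k\ge1,\ \ell\ge0}A_{k\ell}\,s^{k-1}t^\ell=-\partial_s\log P(s,t).
\end{equation}
Fix $n>0$, $S\in(0,1]$ and a polynomial $p$. We call $F$ a \emph{solution with endpoint $S$ and source $p$} if it is analytic in the unit disc, integrable on $[0,S]$, and
\begin{equation}\label{eq:lin}
F(t)=p(t)+\frac n2\sum_{k\ge1}c_k(Am)_k\,t^k .
\end{equation}
Here the \emph{moments} of $F$ are
\[
m_0=F(0),\qquad m_\ell=\ell c_\ell\int_0^St^{\ell-1}F(t)\,dt=O(\sqrt\ell)\quad(\ell\ge1).
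\]

We first recall how \eqref{eq:lin} yields an equation for the resolvent (compare \cite{BBG2})
\begin{equation}\label{eq:w}
w(s)=\sum_{\ell\ge0}m_\ell s^{-\ell-1}=\frac{m_0}{s}+\frac1{2s^2}\int_0^SF(t)\Big(1-\frac ts\Big)^{-3/2}dt,
\end{equation}
which is analytic off $[0,S]$. If $S<1$, integration by parts gives
\begin{equation}\label{eq:parts}
w(s)=\frac{F(S)}{\sqrt{s(s-S)}}-\int_0^S\frac{F'(t)\,dt}{\sqrt{s(s-t)}}.
\end{equation}
For $0<s<S$, only the range $t<s$ contributes to the sum of the two boundary values. By \eqref{eq:beta} and \eqref{eq:A},
\begin{equation}\label{eq:RH}
w(s+i0)+w(s-i0)=U(s):=V(s)+n\big\langle\partial_s\log P(s,\cdot)\big\rangle .
\end{equation}
Here $\langle\cdot\rangle$ is the linear form $t^\ell\mapsto m_\ell$, that is, $\langle\chi\rangle=\frac1{2\pi i}\oint\chi w$ around $[0,S]$. The polynomial $V=\sum_kV_ks^{k-1}$ is defined by $p(t)=p(0)-\frac12\sum_{k\ge1}c_kV_kt^k$. The function $U$ is analytic in the unit disc.

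Equation \eqref{eq:RH} also holds for $S=1$, with continuous boundary values. To see this, split the integral in \eqref{eq:w} at some $S'\in(s,1)$. The part over $[S',1]$ has opposite boundary values at $s$.

We now assume that, in a neighbourhood of $\{1\}\times[0,1]$,
\begin{equation}\label{eq:H}
P(s,t)=(t-\sigma(s))^rP_1(s,t),\qquad\sigma(1)=1,\quad\sigma'(1)=-1,
\end{equation}
where $r\ge1$, $\sigma$ is real analytic, and $P_1$ is analytic without zeros. Since $P$ is symmetric, $\sigma$ is an involution near $1$.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:H} and $rn\ne2$. Write $rn=2\cos\pi b$, where $b\in(0,1/2)$ or $b$ is purely imaginary. Then the moments of every solution with endpoint $1$ satisfy
\[
m_\ell=\alpha_0\ell^{b}\big(1+O(\ell^{-1})\big)+\alpha_1\ell^{-b}\big(1+O(\ell^{-1})\big)+\alpha_2\ell^{b-2}+\alpha_3\ell^{-b-2}+O(\ell^{\Re b-3}),
\]
where the $\alpha_j$ depend linearly on the solution.
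\end{theorem}

We give the proof first in the unperturbed case. There it is a local form of the classical argument of \cite{Kostov,EZJ}.

\begin{example}[Rigid loops]
Let $P=1-st$, so that $r=1$ and $\sigma(s)=1/s$. Put $v=\log s$ and $y(v)=sw(s)$. For small $v<0$, equation \eqref{eq:RH} becomes
\begin{equation}\label{eq:model}
y(v+i0)+y(v-i0)+n\,y(-v)=\sum_{j\ge0}\rho_jv^j,
\end{equation}
with a convergent series on the right. Moreover, \eqref{eq:w} gives $y(v)=O(|\Im v|^{-3/2})$.

After subtracting the analytic solution $\sum_j\rho_jv^j/(2+(-1)^jn)$, we may assume that the right-hand side vanishes. For $\beta=\pm b$ and $v$ in a small upper half-disc, set
\[
E_\beta(v)=v^{\beta}\big(y(v)+e^{i\pi\beta}y(-v)\big).
\]
As $n=e^{i\pi\beta}+e^{-i\pi\beta}$, equation \eqref{eq:model} says that the boundary values on the real axis satisfy $E_\beta(-v)=-E_\beta(v)$. Hence $E_\beta$ extends to an odd analytic function on a punctured disc. Averaging the subharmonic function $\log|E_\beta|$ over the disc of radius $|v|/2$ around $v$ gives $E_\beta(v)=O(|v|^{\Re\beta-3/2})$. So $E_\beta$ has at most a simple pole at $0$.

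Solving for $y$, we obtain
\[
y(v)=\frac{e^{i\pi b}v^bE_{-b}(v)-e^{-i\pi b}v^{-b}E_b(v)}{2i\sin\pi b},
\]
first in the half-disc and then in the whole slit disc. Thus $y$ is a linear combination of $v^{-1-b}$, $v^{-1+b}$, $v^{1-b}$ and $v^{1+b}$, up to an error $O(|v|^{3-\Re b})$. The series $\sum_\ell m_\ell z^\ell=w(1/z)/z$ is analytic off $[1,\infty)$, and $v\sim1-z$. Singularity analysis \cite[Chapter VI]{FS} gives the expansion.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In general $P(s,\cdot)$ has further roots, which we eliminate. For real $s<1$ close to $1$, insert \eqref{eq:H} into \eqref{eq:RH}:
\[
w(s+i0)+w(s-i0)-rn\,\sigma'(s)\,w(\sigma(s))=V(s)+n\big\langle\partial_s\log P_1(s,\cdot)\big\rangle .
\]
The last term depends on the unknown $w$. However, it is an integral over a fixed contour around $[0,1]$ on which $P_1$ does not vanish, so it is analytic at $s=1$.

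The function $v=(s-\sigma(s))/2$ is a real analytic local coordinate with $v\sim s-1$, in which $\sigma$ becomes $v\mapsto-v$. Therefore $y=w\,ds/dv$ satisfies \eqref{eq:model} with $rn$ in place of $n$, together with the same growth bound. The argument of the example now applies unchanged.
\end{proof}

\section{Phases of loop-decorated quadrangulations}\label{sec:phase}

From now on $0<n=2\cos\pi b<2$, $g\ge0$ and $h_1,h_2>0$. By Euler's formula, a common factor of $g,h_1,h_2$ can be absorbed into $u$. We therefore normalize
\[
h_1+2h_2=1,\qquad\text{and put}\qquad \lambda=\Big(\frac{h_2}{1-h_2}\Big)^2<1,\qquad \eta=1-\frac1{4h_2}<\frac12 .
\]
Let $u_c$ be the radius of convergence of $W_1(u)$. It is positive, since the number of configurations grows at most exponentially.

The \emph{gasket} of a configuration is the map formed by the edges that lie outside all loops. We use the following facts from \cite[Sections 2 and 3.1]{BBG1}. The rings of faces crossed by a loop, with outer length $2k$ and inner length $2\ell$, have total weight $A_{k\ell}\ge0$, given by \eqref{eq:A} with
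\[
P(s,t)=\big(1-h_2(s+t)\big)^2-h_1^2st .
\]
A face of degree $2k$ of the gasket carries the weight $g_k$, and in $[0,\infty]$ we have
\begin{equation}\label{eq:gasket}
g_k=g\,\delta_{k,2}+n(AW)_k,\qquad W_\ell=\binom{2\ell}{\ell}\int_0^uR(y)^\ell\,dy .
\end{equation}
Here $R(y)$ is the least non-negative solution of $R=y+\sum_k\binom{2k-1}kg_kR^k$. Iterating \eqref{eq:gasket} from $W=0$ generates the configurations in order of their nesting depth. Hence $W$ is the \emph{least} non-negative solution of \eqref{eq:gasket}.

The polynomial $P$ has no zero with $|s|<1$, $|t|\le1$, because $|1-h_2(s+t)|>h_1$ there. The roots of $P(1,\cdot)$ are $1$ and $1/\lambda$, so \eqref{eq:H} holds with $r=1$. The second root $\tilde\sigma$ is the new branch, and it escapes to infinity as $h_2\to0$.

By \eqref{eq:A} we have $\sum_\ell A_{k\ell}t^\ell=\sigma(t)^{-k}+\tilde\sigma(t)^{-k}$ for $t$ near $1$. Since $1/\sigma(t)=t+O((t-1)^2)$, Chernoff's bound shows that the entries with $|\ell-k|>\varepsilon k$ have an exponentially small sum. We record
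\begin{equation}\label{eq:rows}
A_{k0}=2h_2^k,\qquad\sum_\ell A_{k\ell}=1+\lambda^k,\qquad\sum_\ell A_{k\ell}(1+\ell)^{-q}\sim k^{-q}\quad(q>0).
\end{equation}

\begin{definition}
Let
\[
K(t,y)=\frac12\sum_{k,\ell\ge1}c_kc_\ell\,\ell A_{k\ell}\,t^ky^\ell,\qquad (T_SF)(t)=\int_0^SK(t,y)F(y)\,\frac{dy}y,
\]
and $e(t)=1+n\sum_{k\ge1}c_kh_2^kt^k$. Put $G_S=\sum_{j\ge0}(nT_S)^j$ and $\varphi_S=G_Se$. Let $M_\ell(S)\in(0,\infty]$ be the moments of $\varphi_S$ on $[0,S]$, and write $M_\ell=M_\ell(1)$. Finally, let
\begin{gather*}
\Lambda(S,g)=1-2\eta M_1(S)-g\big(3M_1(S)-4\eta M_2(S)\big),\\
n_*=\sup\{n<2:\ M_1<\infty,\ 2\eta M_1\le1\},\qquad g_*=\frac{1-2\eta M_1}{3M_1-4\eta M_2}\quad(n\le n_*).
\end{gather*}
\end{definition}

The kernel $K$ is analytic in the unit bidisc, and it is symmetric by \eqref{eq:A}. Equation \eqref{eq:lin} reads $F=p(0)e+(p-p(0))+nT_SF$. So if $M_1(S)<\infty$, then $\varphi_S$ is a solution with source $1$. The $M_\ell(S)$ are power series in $n$ and $S$ with non-negative coefficients, and they involve neither $g$ nor $u$. Since $M_2(S)\le\frac32M_1(S)$ and $\eta<\frac12$,
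\begin{equation}\label{eq:sign}
3M_1(S)-4\eta M_2(S)>0\quad\text{whenever }M_1(S)<\infty .
\end{equation}

We first connect the model with Section~\ref{sec:pert}. Put
\[
f_u(t)=u-\frac t4+\frac12\sum_{k\ge1}c_kg_kt^k,\qquad p_{u,g}(t)=u-\frac t4+\frac{3g}{16}t^2 .
\]
As $g_2>0$, the function $f_u$ is uniformly convex for $t\ge0$.

\begin{proposition}\label{prop:basic}
For $0<u\le u_c$ the function $f_u$ has a first zero $S=S(u)\in(0,1]$. It is a solution with endpoint $S$, source $p_{u,g}$ and moments $W_\ell\le uc_\ell$. The function $S(u)$ increases continuously from $0$ to $S_c:=S(u_c)$. Moreover:
\begin{enumerate}
\item[(i)] If $u<u_c$, then $S<S_c$, $f_u'(S)<0$, $\partial_uf_u=\varphi_S$ and $\partial_uW_\ell=M_\ell(S)$.
\item[(ii)] If $S_c<1$ and $M_1(S_c)<\infty$, then $f_{u_c}'(S_c)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $W_1(u)<\infty$. Then $R(y)$ is finite for $y<u$, and hence at most $1/(3g_2)$. So $R(u)<\infty$, and $S=4R(u)$ is the first zero of $f_u$. The substitution $y=u-f_u(t)$ in \eqref{eq:gasket} and an integration by parts show that the $W_\ell$ are the moments of $f_u$.

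If $S>1$, then the $W_\ell$ are bounded away from $0$. By \eqref{eq:rows} so are the $g_k$, and $f_u(S)=\infty$, which is absurd. Thus $S\le1$, $u\le1/4$ and $W_\ell\le uc_\ell$. By monotone convergence $W_1(u_c)<\infty$. The $g_k$ are bounded, so $f_u(t)$ is analytic for $|t|<1$, and jointly in $(t,u)$ if $|u|<u_c$.

For $u<u_c$ we have $f_u(S_c)<f_{u_c}(S_c)=0$. Hence $S<S_c$ and, by convexity, $f_u'(S)<0$. So $S(u)$ is analytic and increasing. It tends to $0$ with $u$, and to $S_c$ as $u\uparrow u_c$ by monotone convergence.

Now differentiate \eqref{eq:lin} in $u$. Since $f_u(S)=0$, the function $\varphi=\partial_uf_u\ge1$ satisfies $\varphi=e+nT_S\varphi$. On any interval $[0,S_1]$ with $S\le S_1<1$, this gives $nT_S\varphi\le\theta\varphi$ with $\theta<1$. So $nT_S$ has spectral radius less than $1$ on $C[0,S_1]$, and $\varphi=\varphi_S$. This proves (i).

For (ii), fix $S_1\in(S_c,1)$. The same argument, applied to $\varphi_{S_c}$, shows that $G_S$ converges on $C[0,S_1]$ for $S$ near $S_c$. As in \cite{DH}, we freeze one unknown, here $S$, and solve for all the others. Let $F^{u,S}$ be the unique solution with endpoint $S$ and source $p_{u,g}$. It is smooth in $(t,u,S)$, and
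\begin{equation}\label{eq:hadamard}
\partial_SF^{u,S}=\frac{F^{u,S}(S)}{S}\,G_S\big[nK(\cdot,S)\big].
\end{equation}
Only the scalar equation $F^{u,S}(S)=0$ remains. By \eqref{eq:hadamard}, its $S$-derivative at $(u_c,S_c)$ is $f_{u_c}'(S_c)$. If this were negative, the implicit function theorem would give, for some $u>u_c$, a solution that is positive on $[0,S)$ and vanishes at $S$. Its moments would be a finite positive solution of \eqref{eq:gasket}. By minimality $W_1(u)<\infty$, a contradiction.
\end{proof}

The next identity replaces the exact solution. It expresses criticality through two moments that do not depend on $g$.

\begin{proposition}\label{prop:identity}
Let $u\le u_c$, $S=S(u)<1$ and $M_1(S)<\infty$. Then
\[
-4(1-\eta S)\,f_u'(S)\,\varphi_S(S)=\Lambda(S,g).
\]
\end{proposition}

\begin{proof}
Put $D(s)=s(1-\eta s)$ and $\mathcal L=D\,\partial_s+\frac12D'$. We claim that
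\begin{equation}\label{eq:wave}
\mathcal L\,\partial_s\log P(s,t)\quad\text{is symmetric in $s$ and $t$.}
\end{equation}
This is a rational identity in $s,t,h_2$, so we may assume that $h_1=2h_2\cos\theta_0$ with $0<\theta_0<\pi/2$. Then $\eta=h_2\sin^2\theta_0$. Substitute $s=\eta^{-1}\sin^2\theta$ and $t=\eta^{-1}\sin^2\theta'$. We get
\[
1-h_2(s+t)\mp h_1\sqrt{st}=\frac{\big(\cos(\theta\pm\theta')-\cos\theta_0\big)\big(\cos(\theta\mp\theta')+\cos\theta_0\big)}{\sin^2\theta_0}.
\]
So $\log P$ is a function of $\theta+\theta'$ plus a function of $\theta-\theta'$. Since $\mathcal L\,\partial_s=\frac\eta4\partial_\theta^2$, the claim is the wave equation for $\log P$. (A similar translation structure underlies the solution of the six-vertex model in \cite{Kostov6}.)

Let $w$, $U$ and $\langle\cdot\rangle$ belong to the solution $f_u$, for which $V=1-gs$. Let $w^\bullet$, $U^\bullet$ and $\langle\cdot\rangle^\bullet$ belong to $\varphi_S$, for which $V=0$. By \eqref{eq:RH}, the functions $Y=w-U/2$ and $Y^\bullet=w^\bullet-U^\bullet/2$ change sign across $(0,S)$. Together with \eqref{eq:parts}, this shows that
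\[
H=\sqrt{s(s-S)}\,Y\qquad\text{and}\qquad H^\bullet=\sqrt{s(s-S)}\,Y^\bullet
\]
are analytic in the unit disc, with $H(S)=0$, $H'(S)=2f_u'(S)$ and $H^\bullet(S)=\varphi_S(S)$. Hence
\[
Y^\bullet\mathcal LY=H^\bullet\Big(\frac{(1-\eta s)H'-\eta H/2}{s-S}-\frac{(1-\eta s)H}{2(s-S)^2}\Big)
\]
has no singularity other than $S$, where its residue is $(1-\eta S)f_u'(S)\varphi_S(S)$.

We compute this residue a second time, by integrating over a circle of radius between $S$ and $1$. The term $U^\bullet\mathcal LU$ is analytic inside the circle. The term $w^\bullet\mathcal Lw$ is analytic outside and is $O(s^{-2})$ at infinity. So neither contributes. Integration by parts gives $\oint U^\bullet\mathcal Lw=-\oint w\,\mathcal LU^\bullet$. Therefore the residue equals
\[
-\tfrac12\langle\mathcal LU\rangle^\bullet+\tfrac12\langle\mathcal LU^\bullet\rangle .
\]
The two terms that contain $\log P$ cancel by \eqref{eq:wave}. What is left is
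\[
-\tfrac12\langle\mathcal L(1-gs)\rangle^\bullet=-\tfrac14\big\langle1-(2\eta+3g)s+4\eta gs^2\big\rangle^\bullet=-\tfrac14\Lambda(S,g).\qedhere
\]
\end{proof}

At the endpoint $S=1$ it is convenient to work with sequences. Put
\[
B_{\ell k}=\frac{c_\ell c_k\,\ell}{2(\ell+k)},\qquad\text{so that}\qquad\sum_{k\ge1}B_{\ell k}=\frac{1-c_\ell}2
\]
by \eqref{eq:beta}. Taking moments in \eqref{eq:lin} gives $m=d+nBAm$, where $d$ is the moment sequence of the source. In particular, $M$ is the least non-negative solution of $M=c+nBAM$.

\begin{proposition}\label{prop:threshold}
\leavevmode
\begin{enumerate}
\item[(i)] If $M_1<\infty$, then $nBA$ has spectral radius less than $1$ on $\ell^\infty$, and $M_\ell\sim C\ell^{-b}$.
\item[(ii)] We have $n_*\ge2/(1+\lambda)>1$. If $h_1\ge h_2/2$, then $n_*=2$. As $h_1\to0$, we have $n_*\to1$.
\item[(iii)] If $n<n_*$, then $M_1<\infty$ and $g_*>0$. If $n=n_*$, then $M_1<\infty$ and $g_*=0$. If $n>n_*$, then $\eta>0$ and $1<2\eta M_1\le\infty$.
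\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $M_\ell\le2\ell c_\ell M_1$ for $\ell\ge1$, every $(AM)_k$ is finite. Choose $k_0$ such that $\theta=n(1+\lambda^{k_0})/2<1$. The partial sums $X^{(j)}$ of $M=\sum_j(nBA)^jc$ satisfy
\[
\|X^{(j+1)}\|_\infty\le1+\max_{k\le k_0}(AM)_k+\theta\|X^{(j)}\|_\infty,
\]
so $M$ is bounded. By \eqref{eq:rows} we have $nBA\mathbf 1\le\frac n2\mathbf 1+C_0c$ for some $C_0>0$. The bounded sequence $X=\mathbf 1+C_0M$ therefore satisfies $nBAX\le X-(1-\frac n2)\mathbf 1$, which bounds the spectral radius. In Theorem~\ref{thm:local}, boundedness of $M$ forces $\alpha_0=0$, and $M_\ell\ge c_\ell$ forces $\alpha_1>0$.

(ii) If $X\ge0$ and $c+nBAX\le X$, then $M\le X$. For $n\le2/(1+\lambda)$ we can take $X=\mathbf 1$, so $2\eta M_1<1$.

Next let $h_1\ge h_2/2$. Then $h_2\le2/5$, $\lambda\le4/9$ and $h_2\ge0.9\lambda$. Take $X_0=1$ and $X_\ell=1.3$ for $\ell\ge1$. By \eqref{eq:rows},
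\[
(AX)_k=1.3+1.3\lambda^k-0.6h_2^k\le1.3+\varepsilon_k,\qquad\varepsilon_k=1.3\big(\tfrac49\big)^k-0.6\big(\tfrac25\big)^k>0 .
\]
We have $\sum_{k\ge1}c_k\varepsilon_k=1.3(3/\sqrt5-1)-0.6(\sqrt{5/3}-1)<0.3$ and $2B_{\ell k}\le c_\ell c_k$. Hence, for $\ell\ge1$,
\[
c_\ell+2(BAX)_\ell\le c_\ell+1.3(1-c_\ell)+0.3c_\ell=X_\ell .
\]
So $M_1\le1.3$ for all $n<2$. Since $2\eta\le3/4$, we get $n_*=2$.

Finally, fix $n\in(1,2)$ and consider the limiting case $h_1=0$. Here $P=(1-(s+t)/2)^2$, so the two branches merge and \eqref{eq:H} holds with $r=2$. If $M_1$ were finite, Theorem~\ref{thm:local} would give $M_\ell=\Re(\alpha\ell^{i\tau})+O(1/\ell)$ with real $\tau\ne0$. This contradicts $M_\ell\ge c_\ell$, whether or not $\alpha=0$. So $M_1=\infty$ at $h_1=0$. By Fatou's lemma, $M_1\to\infty$ as $h_1\to0$, while $\eta\to1/2$. Thus $n_*\le n$ for small $h_1$.

(iii) As a function of $n$, the quantity $M_1$ is left-continuous. By (i), the set on which it is finite is open, and there it is continuous and strictly increasing. If $n_*<2$, then $\eta>0$ by (ii). The claims follow from these facts and \eqref{eq:sign}.
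\end{proof}

We can now determine the phase diagram.

\begin{theorem}\label{thm:main}
Let $n=2\cos\pi b\in(0,2)$, $g\ge0$ and $h_1,h_2>0$ with $h_1+2h_2=1$. For every $u\in(0,u_c]$,
\[
W_\ell(u)\sim C\,S(u)^\ell\,\ell^{-a}\qquad(\ell\to\infty).
\]
If $u<u_c$, then $a=3/2$. If $u=u_c$, then
\[
a=\begin{cases}
2-b&\text{if $n\le n_*$ and $g<g_*$ \quad(dense),}\\
2+b&\text{if $n\le n_*$ and $g=g_*$ \quad(dilute),}\\
5/2&\text{in all other cases \quad(generic).}
\end{cases}
\]
In the dense and dilute cases, $S_c=1$ and $u_c$ is an affine function of $g$. In these cases the mean number of vertices $u_cW_\ell'(u_c)/W_\ell(u_c)$ is asymptotic to $C\ell^{a-b}$, and
\begin{equation}\label{eq:string}
W_1'(u_c)-W_1'(u)\asymp(u_c-u)^{2b/(a-b)}\qquad(u\uparrow u_c).
\end{equation}
\end{theorem}

The exponent in \eqref{eq:string} is $b/(1-b)$ in the dense phase and $b$ at the dilute point. Up to sign, these are the predicted string susceptibility exponents.

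\begin{proof}
If $S<1$, then $f_u$ is analytic at $S$ and $f_u''(S)>0$. Laplace's method, applied to its moments, gives $a=3/2$ if $f_u'(S)<0$ and $a=5/2$ if $f_u'(S)=0$. This settles the case $u<u_c$.

\smallskip
\emph{Step 1: the case $n>n_*$.} For $u<u_c$, Propositions~\ref{prop:basic} and~\ref{prop:identity} give $\Lambda(S(u),g)>0$. By \eqref{eq:sign} this implies $2\eta M_1(S(u))<1$. In the limit, $2\eta M_1(S_c)\le1<2\eta M_1(1)$. So $S_c<1$, and Proposition~\ref{prop:basic}(ii) gives $a=5/2$.

\smallskip
From now on let $n\le n_*$, so that $M_1<\infty$. Let $I$ be the set of $g\ge0$ for which $S_c=1$. For $g\notin I$ we have $f_{u_c}'(S_c)=0$, hence $a=5/2$ and $\Lambda(S_c,g)=0$. For $g\in I$, the values $S(u)$ with $u<u_c$ fill $(0,1)$. Therefore
\begin{equation}\label{eq:I}
g\in I\iff\Lambda(S,g)>0\text{ for all }S\in(0,1).
\end{equation}
In particular $0\in I$, because $2\eta M_1(S)<1$ for $S<1$.

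\smallskip
\emph{Step 2: a linear description of $I$.} By Proposition~\ref{prop:threshold}(i), for all real $u,g$ there is a unique solution with endpoint $1$, source $p_{u,g}$ and bounded moments. It has $\alpha_0=0$. Its coefficient $\alpha_1$ is affine in $(u,g)$, with $u$-derivative $\alpha_1(\varphi_1)>0$. So $\alpha_1$ vanishes for exactly one value $u=u(g)$, which is affine in $g$. Let $F^g$ be the corresponding solution and $m^g$ its moments. They are affine in $g$, and
\begin{equation}\label{eq:mg}
m^g_\ell=\alpha_2(g)\ell^{b-2}+\alpha_3(g)\ell^{-b-2}+O(\ell^{b-3}).
\end{equation}
By \eqref{eq:rows}, the Taylor coefficients of $F^g$ are $O(k^{b-5/2})$, so $F^g\in C^1[0,1]$. Since $m_\ell^g=o(\ell^{-3/2})$, both $F^g$ and its derivative vanish at $1$.

We claim that, for $g\ge0$,
\begin{equation}\label{eq:positive}
g\in I\iff m^g_\ell\ge0\text{ for all }\ell\ge0,
\end{equation}
and that in this case $u_c=u(g)$ and $f_{u_c}=F^g$.

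If $g\in I$, then $W_\ell(u_c)=O(\ell^{-1/2})$ forces $\alpha_1(f_{u_c})=0$. So $f_{u_c}=F^g$ and $m^g>0$.

Conversely, let $m^g\ge0$ and put $u=u(g)$. Then $F^g$ is convex, and it is not identically zero because its source is not. Having a double zero at $1$, it is positive on $[0,1)$. So $u>0$ and $m^g$ solves \eqref{eq:gasket}. By minimality, $u\le u_c$ and $W:=W(u)\le m^g$. Hence $f_u(1)\le F^g(1)=0$, and convexity gives $f_u\le0$ on $[S(u),1]$. It follows that
\[
W_\ell\ge\ell c_\ell\int_0^1t^{\ell-1}f_u(t)\,dt=(d+nBAW)_\ell\qquad(\ell\ge1),
\]
where $d$ is the moment sequence of $p_{u,g}$ on $[0,1]$. Also $W_0=d_0$. Iterating gives $W\ge m^g$. Thus $f_u=F^g$ and $S(u)=1$, which proves the claim.

\smallskip
\emph{Step 3: the exponents.} By \eqref{eq:positive}, the set $I$ is closed and convex. It is bounded, since $f_{u_c}(1)=0$ requires $3g/16\le1/4$. So $I=[0,\bar g]$ for some $\bar g$.

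By \eqref{eq:I}, $\Lambda(1,\bar g)\ge0$. Suppose the inequality were strict. Then $\Lambda(\cdot,\bar g)$ would be continuous and positive on $[0,1]$, and \eqref{eq:I} would hold for some $g>\bar g$. Hence $\Lambda(1,\bar g)=0$, that is, $\bar g=g_*$.

For $g\in I$, uniform convexity gives $F^g(t)\ge(1-t)^2/C$, and so $m^g_\ell\ge\ell^{-5/2}/C$. As $b<1/2$, equation \eqref{eq:mg} leaves two possibilities: either $\alpha_2(g)>0$, or $\alpha_2(g)=0<\alpha_3(g)$.

Suppose that $\alpha_2(g_*)>0$, or that $\alpha_2$ vanishes identically. In both cases $|\partial_gm^g_\ell|\le Cm_\ell^{g_*}$ for all $\ell$. Then \eqref{eq:positive} holds for some $g>g_*$, a contradiction. So $g_*$ is the only zero of the affine function $\alpha_2$. This gives $a=2-b$ for $g<g_*$ and $a=2+b$ for $g=g_*$.

\smallskip
\emph{Step 4: the volume.} Let $g\in I$. By monotone convergence, $W_\ell'(u_c)=M_\ell\sim C\ell^{-b}$, which gives the mean number of vertices. By \eqref{eq:rows}, the Taylor coefficients of $\varphi_1$ and $f_{u_c}$ are of order $k^{-b-1/2}$ and $k^{-a-1/2}$, respectively. Since $f_{u_c}$ has a double zero at $1$,
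\begin{equation}\label{eq:edge}
\varphi_1(t)\asymp(1-t)^{b-1/2},\qquad f_{u_c}(t)\asymp(1-t)^{a-1/2}.
\end{equation}

Let $S=S(u)=1-\delta$ with $\delta\to0$. We show that $\varphi_S(S)\asymp\delta^{b-1/2}$. The upper bound follows from $\varphi_S\le\varphi_1$. For the lower bound, use Proposition~\ref{prop:threshold}(i) to choose $\hat n=2\cos\pi\hat b\in(n,2)$ for which $M_1$ is still finite. The function $\varphi_1$ for this weight, which we call $\hat\varphi$, is of order $(1-t)^{\hat b-1/2}$. We have
\[
\varphi_1-\varphi_S=nG_S(T_1-T_S)\varphi_1\le C\delta^{b-\hat b}\,nG_S(T_1-T_S)\hat\varphi\le C\delta^{b-\hat b}\hat\varphi,
\]
where the last step uses $\hat\varphi\ge nT_1\hat\varphi$. At $t=1-L\delta$, with $L$ a large constant, the right-hand side is at most $\varphi_1(t)/2$. Since $\varphi_S$ is increasing, the lower bound follows.

Next, by Proposition~\ref{prop:basic}(i),
\[
f_{u_c}(S)=f_{u_c}(S)-f_u(S)=\int_u^{u_c}\varphi_{S(y)}(S)\,dy .
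\]
The integrand lies between $\varphi_S(S)$ and $\varphi_1(S)$. So \eqref{eq:edge} gives $u_c-u\asymp\delta^{a-b}$.

Finally, let $\psi_S$ be the image of the function $t\mapsto t$ under $G_S$. Formula \eqref{eq:hadamard} also holds for $\varphi_S$. With the symmetry of $K$, it gives
\[
M_1'(S)=\frac{\varphi_S(S)\,\psi_S(S)}{2S}.
\]
Here $\psi_S\le\varphi_S$, and $0=f_u(S)\ge u\varphi_S(S)-\psi_S(S)/4$. Hence $M_1'(S)\asymp\delta^{2b-1}$, and
\[
W_1'(u_c)-W_1'(u)=M_1(1)-M_1(S)\asymp\delta^{2b}.
\]
This proves \eqref{eq:string}.
\end{proof}

Crude bounds on $M_1$ can be enough to decide the phase.

\begin{example}[Equal face weights]
Let $g=h_1=h_2=1/3$, so that configurations of a given size are weighted only by their number of loops. Then $\eta=\lambda=1/4$. For $n\le1$ we have $M\le\mathbf 1$. Since $B_{1k}\le1/16$,
\[
M_1\le\frac12+\sum_{k\ge1}B_{1k}(1+4^{-k})\le\frac12+\frac14+\frac1{48}<\frac45 .
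\]
As $\varphi_1$ is increasing, $M_2\ge\frac34M_1$. Hence $\Lambda(1,g)=1-\frac32M_1+\frac13M_2>0$, and the model is dense. In particular, the unweighted enumeration of quadrangulations with a loop configuration ($n=1$) has $a=5/3$.
\end{example}

Theorem~\ref{thm:main} also gives the metric structure of the gasket. Curien, Miermont and Riera \cite{CMR} consider bipartite Boltzmann maps with admissible, critical and non-generic weights of index $\alpha\in(1,2)$. They prove that such maps, conditioned to have $N$ vertices and with distances divided by a constant multiple of $N^{1/(2\alpha)}$, converge in law in the Gromov--Hausdorff--Prokhorov topology. The limit is the $\alpha$-stable gasket if $\alpha<3/2$, and the $\alpha$-stable carpet otherwise.

\begin{corollary}
Let $n\le n_*$, $g\le g_*$ and $u=u_c$. Sample a configuration of perimeter $2$ according to its weight, conditioned on its gasket having $N$ vertices. With its own graph distance, rescaled as above, the gasket converges to the stable gasket of index $3/2-b$ if $g<g_*$, and to the stable carpet of index $3/2+b$ if $g=g_*$.
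\end{corollary}

\begin{proof}
After closing the root face, the gasket is a Boltzmann map with face weights $u_c^{k-1}g_k$. These are admissible and critical, since $f_{u_c}(1)=f_{u_c}'(1)=0$. By \eqref{eq:rows} we have $g_k\sim Ck^{-a}$, so they are non-generic of index $\alpha=a-1/2$.
\end{proof}

\section{Conclusions}

Allowing loops to turn adds a second branch to the loop equation. Locally this branch is an analytic correction, so it cannot change the list of exponents. Globally it can remove the dense and dilute phases, and it does so exactly when $n>n_*$.

Several questions remain. We have not treated $n=2$, where logarithmic corrections are expected. The estimate \eqref{eq:string} holds up to constants and on the real axis only, so it does not give exact asymptotics for a fixed number of faces. The smallest ratio $h_1/h_2$ beyond which $n_*=2$ lies in $(0,1/2]$, and we do not know its value.

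Theorem~\ref{thm:local} allows kernels of any degree, such as those that arise when loops cross larger faces. Proposition~\ref{prop:identity}, in contrast, relies on the special form of $P$ for quadrangulations. A substitute for it would be the main step towards the phase diagram for arbitrary bounded face degrees.

\end{document}
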